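\documentclass[11pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate, tikz, booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Perfect pairs of 1-factors in 5-regular graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} A short, computer-free proof is given of the following theorem of Van Cleemput and Zamfirescu: in every genus there are infinitely many 5-connected 5-regular graphs whose 1-factorisations attain each of $0, 1, \ldots, 10$ as their number of \emph{perfect pairs}, i.e.\ pairs of 1-factors forming a hamiltonian cycle. The values $0, \ldots, 8$ are deduced from the values 9 and 10. For these two we use a planar graph with a threefold symmetry, in which only eight cycles need to be traced. The argument also allows the set of perfect pairs, and not just its size, to be prescribed.
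\end{minipage}
\end{center}

\section{Introduction}

In a regular graph whose edges are properly coloured with as many colours as its degree, any two colours span a union of even cycles. Kotzig initiated the study of colourings in which each such union is a single cycle; see Rosa's survey~\cite{Ro19}. We first fix the terminology.

Graphs are finite and simple, \emph{quintic} means 5-regular, and \emph{genus} means orientable genus. By a \emph{colouring} of a quintic graph we mean a proper edge-colouring with five colours. Its colour classes are 1-factors, and together they form a \emph{$1$-factorisation}. A \emph{pair} is a set of two colours, and it is \emph{perfect} if the edges with these colours form a hamiltonian cycle. A quintic graph is \emph{perfectly hamiltonian} if in some colouring all ten pairs are perfect. No planar regular graph has degree greater than five, and Kotzig~\cite{Ko64} asked about this extreme case.

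\bigskip

\noindent \textbf{Problem (Kotzig), 1964.} \emph{Can a planar quintic graph be perfectly hamiltonian?}

\bigskip

\noindent Van Cleemput and Zamfirescu~\cite[Theorem~1]{VZ22} showed that it can. More generally, for every $g \ge 0$ they constructed infinitely many 5-connected quintic graphs of genus $g$, each having, for every $k \in \{0, \ldots, 10\}$, a 1-factorisation with exactly $k$ perfect pairs. Theirs is the only proof known to us. It starts from eleven colourings of a 20-vertex graph, one for each $k$, which were found by computer. Confirming them means examining 110 bichromatic 2-factors.

In Section~2 we reprove the theorem in full. The main point is that the cases $k \le 8$ need no examples of their own. A graph with one colouring having ten perfect pairs and another having nine can be glued into a second graph so that it acts as a switch for one chosen pair, and ten such switches control the ten pairs independently. We also give a new starting graph, in which a rotation permutes three of the five colours. It has 30 vertices, but the verification of both its colourings takes eight lines, all printed below.

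The gluing operation is due to Kotzig and Labelle~\cite{KL79}. Its application to perfect pairs in quintic graphs, and the use of $K_6$ to raise the genus, are taken from~\cite{VZ22}. Saving work through a symmetry that permutes the 1-factors is a standard device for complete graphs~\cite{Ro19}. Beyond textbook facts we use only the theorem of Battle, Harary, Kodama, and Youngs~\cite{BHKY62} that the genus of a graph is the sum of the genera of its components.

\section{A short solution to Kotzig's problem}

Let $H$ be the quintic graph in Figure~\ref{fig:H}. Its vertices are $a_i, b_i, c_i, d_i, e_i, p_i, q_i, r_i, s_i, t_i$ for $i \in \mathbb{Z}_3$, and its edges are listed in Table~\ref{tab:H}. It is drawn without crossings on a cylinder, so we regard it as a plane graph. Adding 1 to all indices is an automorphism $\rho$ of $H$. Our colours are the elements of $\mathbb{Z}_3 \cup \{A, B\}$, and the table gives two assignments $\varphi$ and $\psi$ of colours to the edges.

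\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=1.5cm, y=1cm, thick,
  v/.style={draw, thin, circle, fill=white, inner sep=0pt, minimum size=5mm, font=\scriptsize}]
\begin{scope}
\clip (-.25,-1.2) rectangle (8.75,4.2);
\foreach \x in {-3,0,3,6}{
  \begin{scope}[shift={(\x,0)}]
  \draw (.5,3.8)--(3.5,3.8)--(2,3)--(.5,3.8)--(0,2)--(3,2)--(2,3)--(1,2) (2,3)--(2,2);
  \draw (0,2)--(.5,1)--(1,2)--(1.5,1)--(2,2)--(2.5,1);
  \draw (3.5,1)--(.5,1)--(1.5,0)--(1.5,1)
        (1.5,0)--(2.5,1)--(3,-.8)--(1.5,0)--(0,-.8)--(3,-.8);
  \end{scope}}
\end{scope}
\foreach \x/\m/\n in {0/0/2,3/1/0,6/2/1}{
  \begin{scope}[shift={(\x,0)}]
  \node[v] at (.5,3.8) {$a_{\m}$}; \node[v] at (2,3) {$b_{\m}$};
  \node[v] at (0,2) {$c_{\m}$}; \node[v] at (1,2) {$d_{\m}$}; \node[v] at (2,2) {$e_{\m}$};
  \node[v] at (.5,1) {$p_{\m}$}; \node[v] at (1.5,1) {$q_{\m}$}; \node[v] at (2.5,1) {$r_{\m}$};
  \node[v] at (1.5,0) {$s_{\m}$}; \node[v] at (0,-.8) {$t_{\n}$};
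  \end{scope}}
\draw[thin, dashed] (-.25,-1.2)--(-.25,4.2) (8.75,-1.2)--(8.75,4.2);
\end{tikzpicture}
\end{center}
\caption{The planar quintic graph $H$. The two dashed lines are identified.}\label{fig:H}
\end{figure}

\begin{table}[ht]
\[
\begin{array}{c*{10}{c}}
\toprule
 & a_ia_{i+1} & a_ib_i & b_ia_{i+1} & a_ic_i & b_id_i & b_ie_i & b_ic_{i+1} & c_id_i & d_ie_i & e_ic_{i+1}\\
\varphi & i+1 & B & i & A & A & i+1 & i+2 & i & B & i\\
\psi & i+2 & i & B & A & i+1 & A & i+2 & i & i+2 & i\\
\midrule
 & c_ip_i & d_ip_i & d_iq_i & e_iq_i & e_ir_i\\
\varphi & B & i+2 & i+1 & i+2 & A\\
\psi & B & A & B & i+1 & B\\
\midrule
 & p_iq_i & q_ir_i & r_ip_{i+1} & p_is_i & q_is_i & r_is_i & r_it_i & s_it_i & t_is_{i+1} & t_it_{i+1}\\
\varphi & A & i & i+2 & i & B & i+1 & B & i+2 & A & i+1\\
\psi & i+2 & i & i+2 & i & A & i+1 & A & i+2 & B & i+1\\
\bottomrule
\end{array}
\]
\caption{The edges of $H$ and their colours, where $i \in \mathbb{Z}_3$.}\label{tab:H}
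\end{table}

\begin{lemma}\label{lem:colourings}
Both $\varphi$ and $\psi$ are colourings of $H$. In $\varphi$ every pair is perfect, and in $\psi$ the only non-perfect pair is $\{A,B\}$.
\end{lemma}

\begin{proof}
Each line below is a hamiltonian cycle whose edges alternate between the two stated colours, beginning with colour 0.
{\small
\[
\begin{array}{lll}
\varphi & 0,1: & a_0a_2\; b_1c_2\; e_1q_1\; r_1p_2\; d_2q_2\; e_2b_2\; c_0d_0\; q_0r_0\; s_0p_0\; r_2s_2\; t_2t_0\; t_1s_1\; p_1d_1\; c_1e_0\; b_0a_1\\
\varphi & 0,A: & a_0a_2\; c_2b_1\; d_1p_1\; q_1e_1\; r_1p_2\; q_2d_2\; b_2e_2\; r_2s_2\; t_1s_1\; t_0t_2\; s_0p_0\; q_0r_0\; e_0c_1\; a_1b_0\; d_0c_0\\
\varphi & 0,B: & a_0a_2\; b_2e_2\; d_2q_2\; s_2r_2\; t_2t_0\; r_0q_0\; s_0p_0\; c_0d_0\; e_0c_1\; p_1d_1\; e_1q_1\; s_1t_1\; r_1p_2\; c_2b_1\; a_1b_0\\[4pt]
\psi & 0,1: & a_0b_0\; d_0c_0\; b_2d_2\; e_2q_2\; p_2r_1\; q_1p_1\; s_1t_1\; t_0t_2\; s_2r_2\; p_0s_0\; r_0q_0\; e_0c_1\; d_1e_1\; c_2b_1\; a_1a_2\\
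\psi & 0,A: & a_0b_0\; e_0c_1\; a_1a_2\; c_2b_1\; e_1d_1\; p_1q_1\; s_1t_1\; r_1p_2\; d_2b_2\; e_2q_2\; s_2r_2\; t_2t_0\; r_0q_0\; s_0p_0\; d_0c_0\\
\psi & 0,B: & a_0b_0\; a_1a_2\; b_1c_2\; p_2r_1\; e_1d_1\; q_1p_1\; c_1e_0\; r_0q_0\; d_0c_0\; p_0s_0\; t_2t_0\; s_1t_1\; s_2r_2\; e_2q_2\; d_2b_2
\end{array}
\]}%
In both assignments, $\rho$ permutes the colours $0,1,2$ cyclically and fixes $A$ and $B$. Hence each of the nine pairs other than $\{A,B\}$ has an alternating hamiltonian cycle. In particular every vertex meets all five colours, so $\varphi$ and $\psi$ are proper and these nine pairs are perfect. Following the colours $A$ and $B$ from $a_0$ gives
\[
\begin{array}{lll}
\varphi & A,B: & a_0c_0\; p_0q_0\; s_0t_2\; r_2e_2\; d_2b_2\; a_2,\\
\psi & A,B: & a_0c_0\; p_0d_0\; q_0s_0\; t_2r_2\; e_2b_2\; a_0.
\end{array}
\]
The first walk uses each of the ten letters once before reaching $a_2$, so with its images under $\rho$ and $\rho^2$ it forms a hamiltonian cycle. The second is a cycle of length 10.
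\end{proof}

\begin{lemma}\label{lem:connected}
The graph $H$ is $5$-connected.
\end{lemma}

\begin{proof}
Let $X$ be a set of at most four vertices, and let $W_i$ be the wheel with hub $q_i$ and rim $p_id_ie_ir_is_i$. Each step below is written for one index and holds for the other two by symmetry.

First, $W_0 - X$ lies in one component of $H - X$. This is clear if $X$ has at most two vertices in $W_0$, since wheels are 3-connected. Otherwise $X$ has at most one vertex on the cycle $Z = c_0a_0b_0c_1p_1s_1t_0t_2r_2e_2$ surrounding $W_0$, so $Z - X$ is connected. The assertion then follows because each rim vertex has two neighbours on $Z$, and the hub has a neighbour outside $X$.

Next, $X$ misses one of the five disjoint paths
$$r_0p_1, \quad e_0c_1d_1, \quad s_0t_0s_1, \quad d_0b_0a_1b_1e_1, \quad p_0r_2t_2t_1r_1$$
from $W_0$ to $W_1$. Thus one component $K$ of $H - X$ contains all three graphs $W_i - X$.

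Finally, each row below consists of five paths that share only their first vertex. Each path ends in a wheel or at a letter treated in an earlier row.
\[
\begin{array}{lllll}
t_0r_0, & t_0s_0, & t_0s_1, & t_0t_1r_1, & t_0t_2r_2;\\
c_0d_0, & c_0p_0, & c_0e_2, & c_0b_2d_2, & c_0a_0b_0e_0;\\
b_0d_0, & b_0e_0, & b_0c_1, & b_0a_0c_0, & b_0a_1a_2c_2;\\
a_0c_0, & a_0b_0, & a_0b_2, & a_0a_1c_1, & a_0a_2c_2.
\end{array}
\]
If the first vertex is not in $X$, then $X$ misses one of its five paths, so this vertex lies in $K$. Hence $H - X = K$.
\end{proof}

\subsection{Marriage}

Let $G$ and $G'$ be disjoint quintic graphs. Let $x \in V(G)$ have neighbours $x_1, \ldots, x_5$, and let $y \in V(G')$ have neighbours $y_1, \ldots, y_5$. The \emph{marriage} of $G$ and $G'$ at $x$ and $y$ is the quintic graph $M$ obtained by deleting $x$ and $y$ and adding the five edges $x_jy_j$. Given colourings of $G$ and $G'$, there is a unique way to permute the colours of $G'$ so that $yy_j$ has the colour of $xx_j$ for every $j$; we then say that the colourings \emph{agree}. Giving $x_jy_j$ this common colour yields a colouring of $M$. The following properties are also used in~\cite{VZ22}; we include their proofs.

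\begin{lemma}\label{lem:marriage}
With the above notation, the following hold.
\begin{enumerate}[(i)]
\item If $G$ and $G'$ have colourings that agree, then a pair is perfect in $M$ if and only if it is perfect in both $G$ and $G'$.
\item If $G$ and $G'$ are $5$-connected, then so is $M$.
\item If $G$ and $G'$ are embedded in oriented surfaces of genus $g$ and $g'$, with $x_1, \ldots, x_5$ in clockwise and $y_1, \ldots, y_5$ in anticlockwise order, then $M$ embeds in the surface of genus $g + g'$, with the same cyclic orders at all remaining vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a given pair, the marriage merges the bichromatic cycle through $x$ with the one through $y$, and leaves all other cycles in these two colours as they are.

(ii) Let $X$ be a set of at most four vertices of $M$. If $X$ misses one side, say $G' - y$, then contracting this connected side turns $M - X$ into the connected graph $G - X$. Otherwise $X$ has at most three vertices on each side. Then $G - x - X$ and $G' - y - X$ are connected, and they are joined by an edge $x_jy_j$ that avoids $X$. In both cases $M - X$ is connected.

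(iii) Remove small discs around $x$ and $y$, and glue the two boundary circles together.
\end{proof}

From now on neighbours are always numbered as in (iii). This still leaves us free to choose which neighbour of $y$ is $y_1$. Call a quintic graph \emph{flexible} if for every set $\mathcal{P}$ of pairs it has a colouring whose perfect pairs are exactly those in $\mathcal{P}$.

\begin{theorem}\label{thm:main}
For every integer $g \ge 0$ there are infinitely many flexible $5$-connected quintic graphs of genus $g$. In particular, each of them has, for every $k \in \{0, \ldots, 10\}$, a $1$-factorisation with exactly $k$ perfect pairs.
\end{theorem}

\begin{proof}
In $\psi$, the edges coloured $A$ and $B$ are consecutive in the cyclic order around $d_0$, where they are $d_0p_0$ and $d_0q_0$. They are not consecutive around $c_0$, where they are $c_0a_0$ and $c_0p_0$. Up to rotation, these are the only two ways of choosing two out of five cyclically ordered edges.

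Colour $H$ with $\varphi$ and choose ten distinct vertices $x_\pi$ of $H$, one for each pair $\pi$. At each $x_\pi$ we marry a new copy $H_\pi$ of $H$. By the previous paragraph we can do so, at the vertex $d_0$ or $c_0$ of $H_\pi$, in such a way that the two edges at $x_\pi$ with colours in $\pi$ are matched with the two edges to which $\psi$ gives the colours $A$ and $B$. By Lemmas~\ref{lem:connected} and~\ref{lem:marriage}, the resulting quintic graph $\Lambda$ is planar and 5-connected.

Let $\mathcal{P}$ be a set of pairs. Colour $H_\pi$ with $\varphi$ if $\pi \in \mathcal{P}$ and with $\psi$ otherwise, and permute its colours to agree with those of $H$. By Lemma~\ref{lem:colourings}, in the first case all pairs are perfect in $H_\pi$, and in the second case all pairs except $\pi$ are. By Lemma~\ref{lem:marriage}(i), the perfect pairs of the resulting colouring of $\Lambda$ are exactly those in $\mathcal{P}$. So $\Lambda$ is flexible.

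Again by Lemma~\ref{lem:marriage}(i), every marriage of a flexible graph with a perfectly hamiltonian graph is flexible. Marrying further copies of $H$ to $\Lambda$ therefore gives flexible planar 5-connected quintic graphs of arbitrarily large order. Take any of these with at least $g$ vertices, and marry a copy of $K_6$ at each of $g$ of its vertices. The graph $K_6$ is 5-connected, embeds in the torus, and has a 1-factorisation. It is perfectly hamiltonian, because six vertices leave no room for two disjoint even cycles. By Lemma~\ref{lem:marriage}, the resulting quintic graph is flexible, is 5-connected, and has genus at most $g$. It contains $g$ disjoint copies of the non-planar graph $K_5$, so by~\cite{BHKY62} its genus is exactly $g$.
\end{proof}

\end{document}
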